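\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\baselineskip=16pt

\title{When the core of an ideal is an adjoint ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

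\begin{abstract}
Let $R$ be the local ring of a smooth point of dimension $d\geq 2$ and let $I$ be an $\m$--primary ideal. Polini, Ulrich and Vitulli showed that $\core(I)=\adj(I^d)$ if $I$ is monomial and its Rees algebra satisfies Serre's condition $R_1$. We ask whether this equality forces $R_1$, as it does in the cases settled so far. The answer is negative in every dimension and every characteristic: the Rees algebra can have any monomial curve singularity in codimension one. On the other hand, for arbitrary $I$ in characteristic zero the equality does force the blowup to have a single branch, with no residue field extension, along each exceptional divisor.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $k$ is an algebraically closed field and $(R,\m)$ is the local ring of a closed point on a smooth $k$--variety of dimension $d\geq 2$. Let $I$ be an $\m$--primary ideal. An ideal $J\subset I$ is a {\it reduction} of $I$ if $I^{n+1}=JI^n$ for some $n$. Every reduction contains a minimal one, and the minimal ones are generated by $d$ elements (\cite{NR}). The intersection of all reductions is the {\it core} of $I$, introduced by Rees and Sally (\cite{RS}).

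Lipman's version of the Brian\c{c}on--Skoda theorem gives a lower bound for the core, namely
\begin{equation}\label{lipman}
\adj(I^d)\subset \core(I),
\end{equation}
where $\adj$ denotes the adjoint ideal (\cite{L}). In characteristic zero this is the multiplier ideal. The left hand side depends only on the integral closure of $I$ and is much easier to compute than the right hand side, so one would like to know when the two agree. Huneke and Swanson proved that they do if $d=2$ and $I$ is integrally closed (\cite{HS}). Hyry and Smith proved it in characteristic zero when the Rees algebra $R[It]$ has rational singularities (\cite{HySm}). For monomial ideals a condition in codimension one is enough:

\begin{theorem}[{\cite{PUV}}]\label{thmPUV}
Assume that ${\rm char}\,k=0$ and that $I$ is an $\m$--primary monomial ideal. If $R[It]$ satisfies Serre's condition $R_1$, then $\core(I)=\adj(I^d)$.
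\end{theorem}

Kohlhaas showed that for certain classes of monomial ideals the equality holds exactly when the core is integrally closed (\cite{K}). In another special case Kustin, Polini and Ulrich found that $R_1$ is also necessary:

\begin{theorem}[{\cite{KPU}}]\label{thmKPU}
Assume that ${\rm char}\,k=0$ and that $I$ is an $\m$--primary ideal of $k[x,y]$ generated by forms of one degree. Then $\core(I)=\adj(I^2)$ if and only if $R[It]$ satisfies $R_1$.
\end{theorem}

These results leave the general converse open, and we know of no earlier answer to it even for monomial ideals in two variables.

\begin{question}\label{question}{\rm
If $\core(I)=\adj(I^d)$, must $R[It]$ satisfy $R_1$?}
\end{question}

We answer this question and identify the part of $R_1$ that the equality does detect. Write $X=\Proj R[It]$. For an irreducible component $C$ of the closed fiber of $X$, let $\cO_C$ be the one--dimensional local ring of $X$ at the generic point of $C$. Since $R[It]$ is regular away from $\m$, it satisfies $R_1$ if and only if every $\cO_C$ is a discrete valuation ring. We call $I$ {\it unibranch} if the normalization of every $\cO_C$ is local and has the same residue field as $\cO_C$.

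\begin{theorem}\label{summary}
\begin{enumerate}
\item[{\rm (a)}] If ${\rm char}\,k=0$ and $\core(I)=\adj(I^d)$, then $I$ is unibranch.
\item[{\rm (b)}] Let $k$ have any characteristic. For every $d\geq 2$, every numerical semigroup $\Sigma$ and every $q_0\geq 1$ there is an $\m$--primary monomial ideal $I$ with
\[
\core(I^q)=\adj(I^{dq})\qquad\mbox{for } 1\leq q\leq q_0,
\]
such that one of the rings $\cO_C$ is the local ring of the monomial curve with semigroup $\Sigma$.
\item[{\rm (c)}] Let $k$ have any characteristic. If $\core(I^q)=\adj(I^{dq})$ for infinitely many $q$, then $R[It]$ satisfies $R_1$.
\end{enumerate}
\end{theorem}

Part (b) with $\Sigma\neq\mathbb{N}$ gives a negative answer to Question~\ref{question}. The smallest ideal that it produces is
\[
I=(y^8,\;xy^7,\;x^3y^5,\;x^6y^3,\;x^{10}y,\;x^{12}).
\]
In Section~\ref{conductor} we bound the core from above by means of the Rees valuations of $I$, and we prove (c). Section~\ref{trace} contains a quantitative form of (a), which is Theorem~\ref{lowerbound}. The ideals in (b) are constructed in Section~\ref{examples}.

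We first fix some notation. Let $K$ be the quotient field of $R$ and let $x_1,\ldots,x_d$ be a regular system of parameters. All valuations are divisorial, centered at $\m$ and have value group $\mathbb{Z}$. The residue field of $v$ is $k(v)$. The {\it log discrepancy} $A_v$ is one plus the order of $dx=dx_1\wedge\cdots\wedge dx_d$ along $v$, and
\[
\adj(I^n)=\{\,c\in R \;|\; v(c)+A_v>n\,v(I) \mbox{ for every } v\,\}.
\]
The {\it Rees valuations} of $I$ are the valuations of the normalizations of the rings $\cO_C$. If $I$ is monomial, they are the monomial valuations given by the bounded facets of the Newton polyhedron (\cite[Section 10.3]{SH}), and they satisfy $A_v=v(x_1\cdots x_d)$. In that case they are the only valuations needed in the description of $\adj(I^n)$. This is due to Howald (\cite{How}), and to H\"ubl and Swanson in arbitrary characteristic (\cite{HuSw}).

\section{The conductor of a reduction}\label{conductor}

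In this section the characteristic of $k$ is arbitrary. We measure how far an element is from the adjoint ideal by the following numbers.

\begin{definition}{\rm
For a Rees valuation $v$ of $I$ and $c\in R$ we set
\[
\lambda_v(c)=v(c)+A_v-d\,v(I).
\]
Thus $\lambda_v(c)\geq 1$ whenever $c\in\adj(I^d)$. We say that $v$ is {\it regular} if its valuation ring is one of the rings $\cO_C$.}
\end{definition}

Let $J=(a_1,\ldots,a_d)$ be a minimal reduction of $I$ and let $W=\Proj R[Jt]$. The closed fiber of $W$ is supported on $\mathbb{P}^{d-1}$, and we write $\cO_J$ for the local ring of $W$ at its generic point. This ring contains the field $\kappa=k(a_2/a_1,\ldots,a_d/a_1)$, which maps isomorphically onto its residue field. The map $X\to W$ is finite and birational, and it gives finite extensions
\[
\cO_J\;\subset\;\cO=\cO_J[I/a_1]\;\subset\;\ol{\cO}.
\]
Here the localizations of $\cO$ at its maximal ideals are the rings $\cO_C$, and $\ol{\cO}$ is the normalization. The latter is a semilocal principal ideal domain whose maximal ideals $\n_v$ correspond to the Rees valuations. Its Jacobson radical is denoted by $\n$.

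We regard the canonical sheaves of $W$, of $X$ and of their normalization as subsheaves of $K$, by using $dx$ to trivialize $\omega_R$. Three standard facts from duality will be needed; compare \cite{L} and \cite{HySm}. For a finite birational map $X'\to X''$ one has $\omega_{X'}=\omega_{X''}:\cO_{X'}$. At a regular point of codimension one with valuation $v$, the canonical module consists of the elements of value at least $1-A_v$. Finally,
\begin{equation}\label{omegaW}
\omega_W=J^{1-d}\cO_W,
\end{equation}
because $W$ is obtained from the blowup of the origin of $\mathbb{A}^d$ by the flat base change $(a_1,\ldots,a_d)$.

\begin{lemma}\label{condformula}
An element $\varphi\in K$ lies in the conductor $\cO_J:\ol{\cO}$ if and only if
\[
v(\varphi)\geq (d-1)v(I)-A_v+1
\]
for every Rees valuation $v$. In particular, for $c\in R$ one has $c/a_1\in\cO_J:\ol{\cO}$ if and only if $\lambda_v(c)\geq 1$ for every Rees valuation $v$.
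\end{lemma}

\begin{proof}
By (\ref{omegaW}) the canonical module of $\ol{\cO}$ is $a_1^{1-d}(\cO_J:\ol{\cO})$. It is also the set of elements of value at least $1-A_v$ for every Rees valuation $v$. Since $v(a_1)=v(I)$, both assertions follow.
\end{proof}

Our upper bound for the core starts from an inclusion of Polini and Ulrich, which holds in every characteristic (\cite[Remark 4.8]{PU}): for every minimal reduction $J$ and all $n\gg 0$,
\begin{equation}\label{PUinclusion}
\core(I)\subset J^{n+1}:\sum_{b\in I}(J,b)^n .
\end{equation}
Fouli showed that this sum can be computed from general elements $b$ (\cite[Theorem 2.4]{F}). For our purpose a single general element suffices. The argument in the next lemma is close to one used by Fouli, Polini and Ulrich (\cite{FPU}).

\begin{lemma}\label{generalb}
Assume that $I$ is unibranch. Then there are a minimal reduction $J$ and an element $b\in I$ such that $\cO'=\cO_J[b/a_1]$ has the following properties:
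\begin{enumerate}
\item[{\rm (a)}] $\cO'+\n=\ol{\cO}$;
\item[{\rm (b)}] $\cO':\ol{\cO}\not\subset\n_v$ for every regular Rees valuation $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a_1,\ldots,a_d$ to be general $k$--linear combinations of generators of $I$. They define a general linear projection of the closed fiber of $X$ onto $\mathbb{P}^{d-1}$, and such a projection is separable on each reduced component $C$. As $I$ is unibranch, the fields $k(C)$ are the fields $k(v)$. Hence every $k(v)$ is separable over $\kappa$.

Put $\epsilon_v=2$ if $v$ is regular and $\epsilon_v=1$ otherwise, and consider the finite $\kappa$--algebra
\[
\Lambda=\prod_v\ol{\cO}/\n_v^{\epsilon_v}.
\]
The ideals $\n_v$ lie over distinct maximal ideals of $\cO$, and each $\cO_C$ maps onto the corresponding factor of $\Lambda$. So $\cO\to\Lambda$ is surjective. The image of $R$ in $\Lambda$ is generated over $k$ by the elements $x_j=x_ja_1/a_1$. It follows that $\Lambda$ is generated over $\kappa$ by finitely many elements $b_i/a_1$ with $b_i\in I$.

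By separability, $\Lambda\otimes_\kappa\ol{\kappa}$ is a product of copies of $\ol{\kappa}$ and of $\ol{\kappa}[\varepsilon]/(\varepsilon^2)$. An element generates this algebra if its constant terms in the various factors are distinct and all its coefficients of $\varepsilon$ are nonzero. These are finitely many conditions. Each one asks that a linear form not vanish, and this form is nonzero on some $b_i/a_1$. Since $k$ is infinite, there is a $k$--linear combination $b$ of the $b_i$ such that $b/a_1$ generates $\Lambda$ over $\kappa$. Then $\cO'\to\Lambda$ is surjective, which proves (a).

Surjectivity also shows that the ideals $\n_v$ lie over distinct maximal ideals of $\cO'$. Let $v$ be regular and let $\mathfrak{p}=\n_v\cap\cO'$. Then $\ol{\cO}_{\mathfrak{p}}$ is the valuation ring of $v$. It is finite over $\cO'_{\mathfrak{p}}$, it has the same residue field, and its maximal ideal is generated by $\mathfrak{p}$. Nakayama's lemma gives $\ol{\cO}_{\mathfrak{p}}=\cO'_{\mathfrak{p}}$, and (b) follows.
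\end{proof}

\begin{theorem}\label{upperbound}
Assume that $I$ is unibranch and let $c\in\core(I)$.
\begin{enumerate}
\item[{\rm (a)}] $\lambda_v(c)\geq 1$ for every regular Rees valuation $v$.
\item[{\rm (b)}] If $\lambda_v(c)\geq 0$ for all Rees valuations $v$, then $\lambda_v(c)\geq 1$ for all of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $J$ and $b$ as in Lemma~\ref{generalb} and put $\varphi=c/a_1$. By (\ref{PUinclusion}) we have $cb^n\in J^{n+1}$ for $n\gg0$, and more generally $cb^ia_1^{n-i}\in J^{n+1}$ for $0\leq i\leq n$. Dividing by $a_1^{n+1}$ gives
\[
\varphi\,\cO'\subset\cO_J .
\]

If $v$ is regular, pick $g\in\cO':\ol{\cO}$ with $v(g)=0$. Then $\varphi g\,\ol{\cO}\subset\varphi\,\cO'\subset\cO_J$, so $\varphi g$ lies in the conductor. Now (a) follows from Lemma~\ref{condformula}.

Under the hypothesis of (b), Lemma~\ref{condformula} shows that $\varphi\,\n\subset\cO_J$. Hence $\varphi\,\ol{\cO}=\varphi\,\cO'+\varphi\,\n\subset\cO_J$, and the same lemma gives the conclusion.
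\end{proof}

We now turn to the powers of $I$. Notice that $X$, the rings $\cO_C$ and the Rees valuations do not change when $I$ is replaced by $I^q$.

\begin{proposition}\label{powers}
If $R[It]$ does not satisfy $R_1$, then $\core(I^q)\neq\adj(I^{dq})$ for all $q\gg0$.
\end{proposition}

\begin{proof}
Suppose that $\cO_C$ differs from its normalization $\ol{\cO}_C$, and let $\omega$ be the stalk of $\omega_X$ at the generic point of $C$. Since $\omega:\omega=\cO_C$, we have $\omega:\ol{\cO}_C\subsetneq\omega$. For $q\gg0$ the sheaf $I^{dq}\omega_X$ is generated by global sections. So it has a global section $c$ that is not in $I^{dq}(\omega:\ol{\cO}_C)$. This means that $v(c)+A_v\leq dq\,v(I)$ for some Rees valuation $v$, and hence $c\notin\adj(I^{dq})$.

Let $J$ be any minimal reduction of $I^q$ and let $W=\Proj R[Jt]$. The map $X\to W$ is finite and birational, so (\ref{omegaW}) gives
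\[
c\in H^0(W,J^d\omega_W)=H^0(W,J\cO_W)=J.
\]
The last equality holds because $J$ is generated by a regular sequence of length $d\geq2$. Thus $c\in\core(I^q)$.
\end{proof}

\begin{corollary}\label{monomial}
For an $\m$--primary monomial ideal $I$ the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $R[It]$ satisfies $R_1$;
\item[{\rm (b)}] $\core(I^q)=\adj(I^{dq})$ for every $q\geq1$;
\item[{\rm (c)}] $\core(I^q)=\adj(I^{dq})$ for infinitely many $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (a) holds, then $I^q$ is unibranch and all its Rees valuations are regular. So (b) follows from (\ref{lipman}), Theorem~\ref{upperbound}(a) and the description of the adjoint of a monomial ideal. In characteristic zero this step is Theorem~\ref{thmPUV}. Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{powers}.
\end{proof}

\section{The trace of a residue}\label{trace}

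In this section ${\rm char}\,k=0$. Our aim is to produce elements of the core that lie outside the adjoint ideal whenever $I$ is not unibranch. As in the work of Hyry and Smith (\cite{HySm}), we obtain them by lifting canonical forms from exceptional divisors.

Let $Y\to\Spec R$ be a log resolution of $I$ which is an isomorphism away from $\m$. It factors through $X$, and $H=I\cO_Y$ is the pullback of $\cO_X(1)$. Each Rees valuation $v$ is the order along a smooth projective divisor $E_v\subset Y$, which maps onto a component $C$ of the closed fiber of $X$. We then write $v\to C$, and we set
\[
n_C=\sum_{v\to C}[k(v):k(C)].
\]
Thus $I$ is unibranch if and only if $n_C=1$ for every $C$. We write $\deg C$ for the degree of the reduced variety $C$ with respect to $\cO_X(1)$. It equals $[k(C):\kappa]$ for every minimal reduction.

Let $M_v$ be the space of rational sections of $\omega_{E_v}\otimes H^d$. Let $M_C$ be the space of rational $(d-1)$--forms on $C$ with values in $\cO_C(d)$, where $\cO_C(d)$ is the restriction of $\cO_X(d)$. If $v\to C$, then $M_v=k(v)\otimes_{k(C)}M_C$. So $M_C\subset M_v$, and the field trace induces a map $\Tr_v:M_v\to M_C$.

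For $c\in R$ the form $c\,dx$, viewed as a rational section of $\omega_Y\otimes H^d$, has order $\lambda_v(c)-1$ along $E_v$. If $\lambda_v(c)\geq0$ it therefore has a residue $\rho_v(c)\in M_v$, which vanishes exactly when $\lambda_v(c)\geq1$.

\begin{lemma}\label{criterion}
Let $c\in R$ satisfy $\lambda_v(c)\geq0$ for every Rees valuation $v$. Assume that
\[
\sum_{v\to C}\Tr_v\,\rho_v(c)=0\qquad\mbox{for every } C.
\]
Then $c\in\core(I)$.
\end{lemma}

\begin{proof}
Let $J=(a_1,\ldots,a_d)$ be any minimal reduction. The completion $\widehat R$ is a finite free module over $S=k[[a_1,\ldots,a_d]]$. Let $\Tr$ be the trace of the extension of quotient fields, and let $\Delta=\det(\partial a_i/\partial x_j)$. By \cite{SS} the map
\[
\widehat R\longrightarrow\Hom_S(\widehat R,S),\qquad c\longmapsto\big(r\mapsto\Tr(cr/\Delta)\big)
\]
is an isomorphism. Hence $c\in J$ if and only if $\Tr(cr/\Delta)\in\m_S$ for all $r\in\widehat R$.

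Let $v_0$ be the order valuation of $S$; its residue field is $\kappa$. The normalized blowup of $J\widehat R$ is the normalization of the blowup of $\m_S$ in the quotient field of $\widehat R$. So the extensions of $v_0$ are the Rees valuations $v$, with ramification indices $v(I)$ and residue fields $k(v)$. Consequently, if $v(\psi)\geq0$ for all these $v$, then $v_0(\Tr\psi)\geq0$ and the residue class of $\Tr\psi$ is
\begin{equation}\label{traceformula}
\sum_v v(I)\,\Tr_{k(v)/\kappa}(\ol{\psi}).
\end{equation}

Put $y_j=a_j/a_1$. Then
\[
\Delta\,dx=a_1^d\;\frac{da_1}{a_1}\wedge dy_2\wedge\cdots\wedge dy_d .
\]
The classes $\ol{y}_j$ form a transcendence basis of $k(C)$, so $\alpha=a_1^d\,d\ol{y}_2\wedge\cdots\wedge d\ol{y}_d$ is a nonzero element of $M_C$. It follows that $\lambda_v(\Delta)=0$ and $\rho_v(\Delta)=v(I)\,\alpha$. Thus $v(c/\Delta)\geq0$, and the class of $c/\Delta$ in $k(v)$ is $\rho_v(c)/(v(I)\alpha)$.

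Now let $r\in\widehat R$ have residue class $\ol r\in k$. By (\ref{traceformula}) the class of $\Tr(cr/\Delta)$ in $\kappa$ is
\[
\ol r\;\sum_C\Tr_{k(C)/\kappa}\Big(\frac{1}{\alpha}\sum_{v\to C}\Tr_v\,\rho_v(c)\Big)=0 .
\]
So $\Tr(cr/\Delta)\in\m_S$. Therefore $c\in J$.
\end{proof}

\begin{theorem}\label{lowerbound}
Let ${\rm char}\,k=0$ and let $I$ be any $\m$--primary ideal. Then
\[
\dim_k\,\frac{\core(I)}{\adj(I^d)}\;\geq\;\sum_C(n_C-1)\deg C .
\]
In particular, if $\core(I)=\adj(I^d)$, then $I$ is unibranch.
\end{theorem}

\begin{proof}
Fix a minimal reduction. It gives generically finite surjections $g_v:E_v\to\mathbb{P}^{d-1}$ with $g_v^*\cO(1)=H|_{E_v}$. By the Grauert--Riemenschneider and Kawamata--Viehweg vanishing theorems (\cite[Section 4.3]{Laz}),
\[
H^i\big(\mathbb{P}^{d-1},(g_{v*}\omega_{E_v})(d-i)\big)=0\qquad\mbox{for } 1\leq i\leq d-1 .
\]
So $(g_{v*}\omega_{E_v})(d)$ is $0$--regular, and hence globally generated. Therefore $U_v=H^0(E_v,\omega_{E_v}\otimes H^d)$ spans $M_v$ over $\kappa$.

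Fix $C$, and let $N_C$ be the kernel of $\sum\Tr_v:\bigoplus_{v\to C}M_v\to M_C$. It has dimension $(n_C-1)\deg C$ over $\kappa$. The formula
\[
\pi(\eta)_v=\eta_v-\frac{1}{n_C}\sum_{u\to C}\Tr_u\,\eta_u
\]
defines a $\kappa$--linear projection $\pi$ of $\bigoplus_{v\to C}M_v$ onto $N_C$.

We claim that $\pi$ maps $\bigoplus_{v\to C}U_v$ into itself. Let $C'\to C$ be a resolution of singularities. The space $U_v$ does not change if $E_v$ is replaced by a smooth projective variety mapping birationally onto it, so for this claim we may assume that each $E_v$ maps to $C'$. For a generically finite morphism of smooth projective varieties, both the trace and the pullback take regular top forms to regular top forms. This proves the claim.

It follows that $U_C=N_C\cap\bigoplus_{v\to C}U_v$ spans $N_C$ over $\kappa$. In particular
\begin{equation}\label{dimU}
\dim_kU_C\geq(n_C-1)\deg C .
\end{equation}

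Now let $(\eta_v)\in\bigoplus_CU_C$. For each $v$ consider the exact sequence
\[
0\longrightarrow\omega_Y\otimes H^d\longrightarrow\omega_Y(E_v)\otimes H^d\longrightarrow\omega_{E_v}\otimes H^d\longrightarrow0 .
\]
We have $H^1(Y,\omega_Y\otimes H^d)=0$ by local vanishing (\cite[Theorem 9.4.1]{Laz}). Hence $\eta_v$ is the residue of a global section $c_v\,dx$ of the middle term. The function $c_v$ is regular away from $\m$, so it lies in $R$. Moreover $\lambda_u(c_v)\geq1$ for every Rees valuation $u\neq v$. Thus $c=\sum_vc_v$ satisfies $\lambda_v(c)\geq0$ and $\rho_v(c)=\eta_v$ for all $v$. By Lemma~\ref{criterion} it lies in $\core(I)$.

The map $(\rho_v)$ is $k$--linear on the space of those $c\in\core(I)$ with all $\lambda_v(c)\geq0$. It vanishes on $\adj(I^d)$, and we have just seen that its image contains $\bigoplus_CU_C$. The inequality now follows from (\ref{dimU}).
\end{proof}

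This gives a positive answer to Question~\ref{question} under either of two additional hypotheses.

\begin{corollary}\label{positive}
Let ${\rm char}\,k=0$ and suppose that $\core(I)=\adj(I^d)$. Assume that $v(\m)=1$ for every Rees valuation $v$, or that every $\cO_C$ is seminormal. Then $R[It]$ satisfies $R_1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{lowerbound} the normalization $V$ of $\cO_C$ is a discrete valuation ring with the same residue field. In the first case the maximal ideal of $\cO_C$ generates that of $V$, and $\cO_C=V$ by Nakayama's lemma. In the second case the conductor is a radical ideal of $V$. So $\cO_C$ contains the maximal ideal of $V$, and again $\cO_C=V$.
\end{proof}

\section{Examples}\label{examples}

We can now answer Question~\ref{question}. The characteristic is again arbitrary, and $R=k[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$. By Theorem~\ref{upperbound}, a cusp along a Rees valuation $v$ can enlarge the core only through elements with $\lambda_v\leq-1$. We shall place the cusp between two regular valuations which together rule out all such elements.

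\begin{theorem}\label{construction}
Let $d\geq2$ and $q_0\geq1$, and let $\Sigma\subset\mathbb{N}$ be a numerical semigroup. There is an $\m$--primary monomial ideal $I$ with exactly three Rees valuations $v_1,v_2,v_3$ such that:
\begin{enumerate}
\item[{\rm (a)}] $v_1$ and $v_3$ are regular;
\item[{\rm (b)}] the local ring of $X$ at the center $C$ of $v_2$ is the localization of $k(C)[s^\sigma\,|\,\sigma\in\Sigma]$ at its monomial maximal ideal;
\item[{\rm (c)}] $\core(I^q)=\adj(I^{dq})$ for $1\leq q\leq q_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n=d(q_0-1)+1$. Choose $N\geq2$ such that $\Sigma$ contains every integer $\geq N$. Choose $L\geq N+1$ such that $T=\Sigma\cap[0,L]$ generates $\Sigma$. Notice that $T$ contains $0$, $L-1$ and $L$. In $\mathbb{Z}^2$ consider the weights
\[
w_1=(1,1),\qquad w_2=(N,N+1),\qquad w_3=(nN-1,\;nN+n-1),
\]
which satisfy $w_1+w_3=nw_2$, and the vectors
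\[
\begin{array}{ll}
P=(L,\;N+L(nN-1)),\qquad & u=(-1,1),\\[1mm]
Q=P+(N+1,-N), & u'=(nN+n-1,\;1-nN).
\end{array}
\]
Let $I$ be generated by $x_3,\ldots,x_d$ and by the monomials in $x_1,x_2$ with exponents $P+ju$ and $Q+ju'$, where $j\in T$. For $j=L$ these are powers of $x_2$ and of $x_1$, so $I$ is $\m$--primary.

Set $\delta_1=w_1\cdot P$, $\delta_2=w_2\cdot P$ and $\delta_3=w_3\cdot Q$. A direct computation gives $\delta_1+\delta_3=n\delta_2-1$, as well as the following values of $w_i\cdot a-\delta_i$:
\begin{equation}\label{table}
\begin{array}{c|ccc}
a & i=1 & i=2 & i=3\\ \hline
P+ju & 0 & j & 1+nj\\
Q+ju' & 1+nj & j & 0
\end{array}
\end{equation}
So the Newton polygon of these exponents has three bounded edges. Their primitive normals are $w_1,w_2,w_3$, and their primitive directions are $u$, $Q-P$, $u'$. The Newton polyhedron of $I$ is then cut out in the positive orthant by the three inequalities $v_i\geq\delta_i$, where $v_i$ is the monomial valuation with weights $(w_i,\delta_i,\ldots,\delta_i)$. Hence $v_1,v_2,v_3$ are the Rees valuations of $I$, and $v_i(I)=\delta_i$.

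We next compute the local ring of $X$ at the center of $v_i$. Let $f_0$ be one of the generators in $x_1,x_2$ with $v_i(f_0)=\delta_i$. The ring in question is a localization of the algebra generated by the variables and by the quotients $f/f_0$, where $f$ runs over the monomial generators of $I$. The quotients of value zero become units. The group generated by their exponents contains the primitive direction of the $i$th edge; for $i=1,3$ this is because $L-1,L\in T$. It also contains the exponents of $x_j/f_0$ for $j\geq3$. So it is the whole kernel $G_i$ of $v_i:\mathbb{Z}^d\to\mathbb{Z}$.

Let $s$ be a Laurent monomial of value one, and let $\Sigma_i$ be the semigroup generated by the numbers $v_i(x_j)$ and $v_i(f)-\delta_i$. We conclude that the local ring is the localization of $k(G_i)[s^\sigma\,|\,\sigma\in\Sigma_i]$ at its monomial maximal ideal. In particular $I$ is unibranch. The table (\ref{table}) with $j=0$ shows that $1\in\Sigma_1$ and $1\in\Sigma_3$, which proves (a). The semigroup $\Sigma_2$ is generated by $T$ and by the numbers $v_2(x_j)\geq N$. Thus $\Sigma_2=\Sigma$, which proves (b).

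It remains to prove (c). Let $q\leq q_0$, and let $\lambda_1,\lambda_2,\lambda_3$ be the functions $\lambda_{v_i}$ for the unibranch ideal $I^q$. Let $c\in\core(I^q)$. After multiplying by a unit we may assume that $c$ is a polynomial. Theorem~\ref{upperbound}(a) gives $\lambda_1(c)\geq1$ and $\lambda_3(c)\geq1$. As the valuations are monomial, the same inequalities hold for every monomial $x^a$ that occurs in $c$. Write $\tau=\sum_{j\geq3}(a_j+1)$, so that $\tau\geq d-2$. Then
\[
\lambda_i(x^a)=w_i\cdot(a_1+1,a_2+1)+(\tau-dq)\,\delta_i .
\]
Using $w_1+w_3=nw_2$ and $\delta_1+\delta_3=n\delta_2-1$ we obtain
\[
n\,\lambda_2(x^a)=\lambda_1(x^a)+\lambda_3(x^a)+\tau-dq\;\geq\;-d(q-1)\;>\;-n .
\]
Hence $\lambda_2(x^a)\geq0$, and so $\lambda_2(c)\geq0$. Theorem~\ref{upperbound}(b) now shows that $\lambda_2(c)\geq1$. Since $I$ is monomial, this means that $c\in\adj(I^{dq})$. The reverse inclusion is (\ref{lipman}).
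\end{proof}

Theorem~\ref{summary} follows from Theorem~\ref{lowerbound}, Theorem~\ref{construction} and Proposition~\ref{powers}. We write out the first case of the construction.

\begin{example}\label{mainexample}{\rm
Let $R=k[x,y]_{(x,y)}$ and take $\Sigma=\langle2,3\rangle$, $q_0=1$, $N=2$ and $L=3$. This gives
\[
I=(y^8,\;xy^7,\;x^3y^5,\;x^6y^3,\;x^{10}y,\;x^{12}).
\]
Then:
\begin{enumerate}
\item[{\rm (a)}] the Rees valuations have weights $(1,1)$, $(2,3)$, $(1,2)$, and they take the values $8$, $21$, $12$ on $I$;
\item[{\rm (b)}] $X$ is regular at the centers of the first and the third, and has an ordinary cusp along the center of the second, so $R[It]$ does not satisfy $R_1$;
\item[{\rm (c)}] in every characteristic,
\[
\core(I)=\adj(I^2)=x^{10}(x^2,y)^6+(x^9y^7)+y^8(x,y)^7 .
\]
\end{enumerate}
The generators in (c) are read off from the inequalities
\[
a+b\geq15,\qquad 2a+3b\geq38,\qquad a+2b\geq22,
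\]
which describe the monomials $x^ay^b$ of $\adj(I^2)$. Notice that the core is integrally closed. It also equals the core of the integral closure $\ol I$, because $\adj(I^2)\subset\core(\ol I)\subset\core(I)$. So neither of these two properties implies $R_1$.}
\end{example}

\begin{remark}{\rm
By Corollary~\ref{monomial}, the powers of a monomial ideal eventually reveal a failure of $R_1$. Theorem~\ref{construction} shows that the first power which does so cannot be bounded in terms of $d$, the number of Rees valuations and the singularities of $X$ in codimension one.}
\end{remark}

The proof of Theorem~\ref{lowerbound} uses vanishing theorems and divides by $n_C$. We do not know whether Theorem~\ref{summary}(a) holds in positive characteristic.

\end{document}
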